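\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\di}{\partial}
\newcommand{\no}[1]{\|{#1}\|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}
\title[Exact loss of derivatives]{Exact loss of derivatives for sums of squares of complex vector fields of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

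\begin{abstract}
We prove that Kohn's sum of squares $L\bar L+\bar L|z|^{2k}L$ is hypoelliptic whenever $\{L,\bar L\}$ has finite type, and we find its exact loss of derivatives. This answers a question of Khanh, Pinton and Zampieri. Pseudoconvexity is not needed, and the result extends to non-rigid structures and to general coefficients in place of $|z|^{2k}$.
\vskip0.2cm
\noindent
MSC: 35H10, 32W10, 32T25
\end{abstract}
\maketitle

\section{Sums of squares of finite type in $\R^3$}\label{s1}

A sum of squares of real vector fields which satisfy the bracket condition is subelliptic, hence hypoelliptic (H\"ormander \cite{H67}). For complex vector fields both conclusions may fail. Kohn \cite{K05} found examples which are hypoelliptic but lose arbitrarily many derivatives, and Christ \cite{Ch05} found examples which are not hypoelliptic. Kohn's operators belong to the family
\begin{equation}\label{box}
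\Box^k=L\bar L+\bar L|z|^{2k}L,\qquad L=\di_z-ig_z\di_t,
\end{equation}
in $\C_z\times\R_t$. Here $z=x+iy$, $k\geq1$ is an integer, and $g=g(z)$ is smooth and real. The \emph{type} of $\{L,\bar L\}$ at a point is the least length of a bracket of $L$ and $\bar L$ which is not in their span there. For \eqref{box} it is $2$ plus the vanishing order of $g_{z\bar z}$.

Kohn proved that $\Box^k$ loses $k-1$ derivatives for $g=|z|^2$. Bove, Derridj, Kohn and Tartakoff \cite{BDKT06} obtained the loss $\frac{k-1}m$ when $g_{z\bar z}$ is $|z|^{2(m-1)}$ times a smooth positive function. Khanh, Pinton and Zampieri \cite{KPZ12} obtained the same loss for subharmonic $g$ of type $2m$ such that
\begin{equation}\label{extra}
|g_z|\lesssim|z|g_{z\bar z},\qquad |g_{z\bar z\bar z}|\lesssim|z|^{-1}g_{z\bar z},
\end{equation}
and they asked whether finite type alone is enough. Condition \eqref{extra} is restrictive. Integrating its second half along circles gives $g_{z\bar z}\sim|z|^{2(m-1)}$, so that even $g=x^4$ is excluded.

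We answer the question in the affirmative. We write $\zeta\prec\zeta'$ if $\zeta'\equiv1$ near $\supp\zeta$, and $\no\cdot_s$ for the Sobolev norm. An operator $P$ \emph{loses at most $d$ derivatives} if there is a neighborhood $V$ of $0$ such that, for all $\zeta\prec\zeta'$ in $C_c^\infty(V)$ and all $s,N$,
\begin{equation}\label{loss}
\no{\zeta u}_s\lesssim\no{\zeta'Pu}_{s+d}+\no{\zeta'u}_{-N}\qquad\text{for every distribution $u$ in $V$.}
\end{equation}
In particular, $P$ is then hypoelliptic in $V$. It \emph{loses exactly $d$ derivatives} if, moreover, for every $d'<d$, every $s$ and every neighborhood of $0$, there is a distribution $u\notin H^s$ with compact support in that neighborhood such that $Pu\in H^{s+d'}$.

\begin{Thm}\label{t1}
Let $\bar L=\di_{\bar z}+b(z,t)\di_t$, where $b$ is any smooth complex function, and let $\{L,\bar L\}$ have finite type at $0$. Let $q$ be the least value that the type takes at points $(0,t)$ arbitrarily close to $0$. Then
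$$\bar L^*\bar L+L^*|z|^{2k}L$$
is hypoelliptic near $0$ and loses exactly $\frac{2(k-1)}q$ derivatives.

In particular, for every smooth real $g$ of type $2m$ at $0$, the operator $\Box^k$ is hypoelliptic near $0$ and loses exactly $\frac{k-1}m$ derivatives.
\end{Thm}

The last assertion is the case $b=ig_{\bar z}$, in which $L^*=-\bar L$ and the type does not depend on $t$. In general the Levi form may change sign, $q$ may be odd, and the CR structure need not be rigid or embeddable. Note that the loss is governed by the \emph{least} type along the axis, which can be smaller than the type at the origin.

Theorem~\ref{t1} is a case of a formula for the loss of
\begin{equation}\label{P}
P=\bar L^*\bar L+L^*aL,\qquad \bar L=X_1+iX_2 .
\end{equation}
Here $a=a(z,t)\geq0$ is smooth, and $X_1,X_2$ are smooth real vector fields such that $X_1,X_2,\di_t$ is a frame. The Levi form $c$ is defined by
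$$[X_1,X_2]\equiv c\,\di_t\quad\text{modulo }X_1,X_2.$$
For a word $I=(i_1,\dots,i_n)$ in the letters $1,2$, possibly empty, put $X^I=X_{i_1}\cdots X_{i_n}$ and $|I|=n$. The $\di_t$-component of $[X_{i_1},\dots,[X_{i_n},[X_1,X_2]]\dots]$ is $X^Ic$ plus a combination of the $X^Jc$ with $|J|<n$. Hence the type at $p$ is $2+\min\{|I|:X^Ic(p)\ne0\}$.

Assume that the type at $0$ is $r<\infty$, and that $a$ is not flat at $0$, that is, does not vanish there to infinite order. Since $X_1,X_2$ generate all derivatives, $X^Ia(0)\neq0$ for some word $I$; let $M$ be its length. For $p$ near $0$ and a frequency $\lambda\geq1$, we define positive functions $\rho,W,w$ of $(p,\lambda)$ by
\begin{equation}\label{weights}
\frac1\rho=\sum_{|I|\leq r-2}|\lambda X^Ic|^{\frac1{|I|+2}},\qquad
W^2=\sum_{|I|\leq M}\rho^{|I|}|X^Ia|,\qquad w=\frac W\rho .
\end{equation}
In the language of \cite{NSW85}, $\rho$ is the radius of the non-isotropic ball of height $\lambda^{-1}$, and $W^2$ is the size of $a$ on that ball. We require that $a$ vary slowly in $t$ at this scale: for some $\eta>0$, uniformly for $p$ near $0$ and $\lambda\geq1$,
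\begin{equation}\label{slow}
\rho^{|I|}|\di_tX^Ia|\lesssim\lambda^{1-\eta}W^2,\qquad |I|\leq M.
\end{equation}

\begin{Thm}\label{t2}
Let $\{L,\bar L\}$ have finite type at $0$, let $a\geq0$ not be flat at $0$, and assume \eqref{slow}. Then $P$ is hypoelliptic near $0$. More precisely:
\begin{itemize}
\item[(i)] If $w\gtrsim\lambda^{-l}$ near $0$, as is always the case for some $l$, then $P$ loses at most $2l$ derivatives.
\item[(ii)] Conversely, let $V$ be a small neighborhood of $0$ and let $s,l\in\R$. Suppose that every distribution $u$ with compact support in $V$ and $Pu\in H^{s+2l}$ belongs to $H^s$. Then $w\gtrsim\lambda^{-l-\epsilon}$ on compact subsets of $V$, for every $\epsilon>0$.
\end{itemize}
\end{Thm}

If $\bar L=\di_{\bar z}+b\di_t$ and $a=a(z)$, the left side of \eqref{slow} is zero, and we get a complete answer.

\begin{Cor}\label{cor}
Let $L$ be as in Theorem~\ref{t1} and let $a=a(z)\geq0$ be smooth. Then $P$ satisfies \eqref{loss} for some $d$ if and only if $a$ is not flat at $0$. In this case the infimum of such $d$ is $2\inf\{l: w\gtrsim\lambda^{-l}\text{ near }0\}$.
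\end{Cor}

All proofs are given in Section~\ref{s4}. The following examples show that the loss is not determined by vanishing orders at the origin, and that $\eta=0$ cannot be allowed in \eqref{slow}.

\begin{Exa}
Take $L$ as in \eqref{box} with $g=|z|^{2m}$, and $a=x^{2k}+y^{2K}$ with $K\geq k$. Then
$$\rho^{-1}\sim\lambda^{\frac1{2m}}+\lambda^{\frac12}|z|^{m-1},\qquad w\sim\rho^{-1}(\rho^k+|x|^k+|y|^K).$$
Up to constants, $w$ is least where $x=0$ and $|y|^K\sim\rho^k$. Thus $P$ loses exactly
$$\frac{(k-1)K}{K+k(m-1)}$$
derivatives. This number increases from $\frac{k-1}m$ to $k-1$ as $K$ goes from $k$ to $\infty$.
\end{Exa}

\begin{Exa}\label{bmt}
Take $L=\di_x+i(\di_y+x^{q-1}\di_t)$ with $q$ even, and $a=t^{2\ell}+x^{2k}$ with $k\leq\ell q$. Put $d=|x|+\rho$, so that $d\gtrsim\lambda^{-1/q}$. We have $\rho^{|I|}|X^It^n|\lesssim(|t|+d^q)^n$ and $W^2\sim t^{2\ell}+d^{2k}$. Therefore
$$\rho^{|I|}|\di_tX^Ia|\lesssim W^{2-\frac1\ell}\lesssim\lambda^{\frac k{\ell q}}W^2 .$$
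If $k<\ell q$, Theorem~\ref{t2} applies and $P$ loses exactly $\frac{2(k-1)}q$ derivatives. If $k=\ell q$, then \eqref{slow} holds with $\eta=0$, but $P$ is not hypoelliptic. Indeed, on distributions independent of $y$ it acts as $BB^*+B^*(t^{2\ell}+x^{2k})B$ with $B=D_x+ix^{q-1}D_t$. Bove, Mughetti and Tartakoff \cite{BMT13} proved that this operator in the plane is hypoelliptic if and only if $k<\ell q$.
\end{Exa}

We close this section by placing the results and the method in the literature. Besides \cite{K05,BDKT06,KPZ12}, the closest work is \cite{BMT13}, whose positive $C^\infty$ result is recovered in Example~\ref{bmt}. The optimality of $\frac{k-1}m$ was proved in \cite{BDKT06} for essentially radial $g$. The first order system $\{\bar L,\bar z^kL\}$ is treated without \eqref{extra} in \cite{KPZ12}. Baracco and Zampieri \cite{BZ12} study systems $\{\bar L,f^kL\}$ on rigid pseudoconvex hypersurfaces, and observe that the loss depends on the relative position of the zeros of $f$ and $g_{z\bar z}$; see also \cite{B15}. For large losses with symplectic characteristics see Parenti and Parmeggiani \cite{PP05}, and for infinite type see \cite{KPZ10}.

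Our proof has two steps. The first is a weighted estimate at a fixed frequency. It comes from running Kohn's procedure for subelliptic multipliers \cite{K79} at the scale $\rho$, where taking radicals costs nothing. The second is a correction of the microlocal cut-offs which makes them almost commute with $\bar L$ where $a$ is small. The idea of correcting a cut-off so that its commutators telescope is due to Tartakoff. It was applied to Kohn's operator by Derridj and Tartakoff (appendix to \cite{K05}; see also \cite{T06,BDKT06}), with corrections that depend on the explicit form of $g$. Ours use only a small approximate solution of $\bar L\omega=1$, which exists for every $a$ as above. The test functions for the converse follow H\"ormander \cite{H60} and \cite{K05,BDKT06}.

\section{The case of $\R^{2n+1}$}\label{s2}

In $\C^n\times\R$, let $g=g(z)$ be smooth and real and put $L_j=\di_{z_j}-ig_{z_j}\di_t$. For positive integers $\kappa=(k_1,\dots,k_n)$ consider, as in \cite{KPZ12},
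$$\Box^\kappa=\sum_{j=1}^n\big(L_j\bar L_j+\bar L_j|z_j|^{2k_j}L_j\big).$$

\begin{Thm}\label{t3}
Suppose that each pair $\{L_j,\bar L_j\}$ has finite type at $0$. Let $q_j$ be the least value that its type takes at points of $\{z_j=0\}$ arbitrarily close to $0$. Then $\Box^\kappa$ is hypoelliptic near $0$ and loses at most $\min_j\frac{2(k_j-1)}{q_j}$ derivatives.
\end{Thm}

We do not claim that this bound is always exact. The bound stated in \cite[Section 2]{KPZ12}, under pseudoconvexity and \eqref{extra} in each variable, is $\max_j\frac{k_j-1}{m_j}$, where $2m_j$ is the type at $0$. If $g$ is a sum of functions of the single variables $z_j$, then $q_j=2m_j$. So in this case Theorem~\ref{t3} removes both hypotheses and replaces the maximum by the minimum. For general $g$, even the maximum formed with the types at the origin can be too small.

\begin{Exa}
Let $n=2$, $k_1=k_2=k\geq2$, $m>3$, and
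$$g=g_0+|z_1|^{2m}+|z_2|^{2m},\qquad g_0=|z_1z_2|^2|z|^2.$$
Both types at $0$ are $2m$. Put $\sigma=g+it$ and $v=(z_1z_2)^Ke^{-\lambda(\sigma-\sigma^2)}$ with $K>2k$. Then $\bar L_jv=0$, and near $0$
$$|\Box^\kappa v|\lesssim|z|^{2k-2}(1+\lambda g)|v|.$$
The function $|z|^{4k-4}|z_1z_2|^{2K}e^{-g_0}$ is integrable on $\C^2$, because $|z_1z_2|^{2K}=g_0^K|z|^{-2K}$. Scaling $z$ by $\lambda^{-1/6}$, we get $\no{\Box^\kappa(\zeta v)}_0\lesssim\lambda^{-(k-1)/3}\no{\zeta v}_0$ for a cut-off $\zeta$ at $0$ with small support. By non-stationary phase, $\zeta v$ is concentrated at frequencies of size $\lambda$. Hence \eqref{loss} with $s=-d$ forces $d\geq\frac{k-1}3>\frac{k-1}m$.
\end{Exa}

\section{Preliminaries}\label{s3}

We assume the hypotheses of Theorem~\ref{t2}, with $\eta\leq\frac1r$ as we may. We work in a ball $U$ centered at $0$. We take it so small that \eqref{slow} holds in $U$, and that some $X^Jc$ with $|J|=r-2$ and some $X^Ia$ with $|I|=M$ have no zeros in $\bar U$. Constants never depend on $\lambda$, and $\no\cdot$ is the $L^2$ norm.

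We replace $\rho$ and $W$ by comparable smooth functions, keeping the notation and $w=W/\rho$. With the even integers $n_I=2\,r!/(|I|+2)$, they are given by
$$\rho^{-2\,r!}=\sum_{|I|\leq r-2}(\lambda X^Ic)^{n_I},\qquad W^4=\sum_{|I|\leq M}(\rho^{|I|}X^Ia)^2 .$$
By the choice of $U$,
\begin{equation}\label{size}
\lambda^{-\frac12}\lesssim\rho\lesssim\lambda^{-\frac1r},\qquad \lambda^{-\frac M4}\lesssim\rho^{\frac M2}\lesssim W\lesssim1,\qquad a\leq W^2 .
\end{equation}
For every word $I$ set $\gamma_I=\lambda\rho^{|I|+2}X^Ic$ and $\alpha_I=\rho^{|I|}W^{-2}X^Ia$. For the empty word we write $\gamma$ and $\alpha$. Then
\begin{equation}\label{one}
\sum_{|I|\leq r-2}\gamma_I^{n_I}=1,\qquad\sum_{|I|\leq M}\alpha_I^2=1 .
\end{equation}
Let $\cB$ be the real algebra generated by $1$ and all the $\alpha_I,\gamma_I$, and let $D_j=\rho X_j$.

\begin{Lem}\label{l1}
Every element of $\cB$ is bounded on $U\times[1,\infty)$. The functions $D_j\log\rho$ and $D_j\log W$ belong to $\cB$, and
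\begin{equation}\label{der}
D_j\gamma_I-\gamma_{jI}\in\cB\gamma_I,\qquad D_j\alpha_I-\alpha_{jI}\in\cB\alpha_I .
\end{equation}
In particular $D_j\cB\subset\cB$. Moreover,
\begin{equation}\label{grad}
|\nabla\log\rho|+|\nabla\log W|+W^{-2}|\nabla a|+|\nabla\alpha|+|\nabla\gamma|\lesssim\lambda^{1-\eta}.
\end{equation}
\end{Lem}

\begin{proof}
The generators which occur in \eqref{one} are bounded by $1$. The others are bounded because $\lambda\rho^r\lesssim1$ and $\rho^M\lesssim W^2$. For any real vector field $Y$,
\begin{align*}
Y\log\rho&=-\sum_{|I|\leq r-2}\frac{\gamma_I^{n_I-1}}{|I|+2}\,\lambda\rho^{|I|+2}YX^Ic,\\
2Y\log W&=\sum_{|I|\leq M}\alpha_I\big(|I|\alpha_IY\log\rho+\rho^{|I|}W^{-2}YX^Ia\big).
\end{align*}
For $Y=D_j$ the right sides belong to $\cB$, and \eqref{der} follows from the Leibniz rule.

Now let $Y$ be one of $X_1,X_2,\di_t$. Then $\lambda\rho^{|I|+2}|YX^Ic|\lesssim\lambda\rho^2\lesssim\lambda^{1-\eta}$. For $|I|\le M$ we also have $\rho^{|I|}W^{-2}|YX^Ia|\lesssim\lambda^{1-\eta}$. For $Y=\di_t$ this is \eqref{slow}, and for $Y=X_j$ the left side is $\rho^{-1}|\alpha_{jI}|\lesssim\lambda^{1/2}$. These bounds give \eqref{grad}.
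\end{proof}

We turn to microlocalization at frequency $\lambda$. Fix a ball $U_0\Subset U$ centered at $0$, and a real $\zeta_0\in C_c^\infty(U)$ equal to $1$ near $\bar U_0$. For $\psi\in C_c^\infty(U_0\times\R^3)$ put
$$\Op(\psi)u(p)=\Big(\frac\lambda{2\pi}\Big)^3\iint e^{i\lambda(p-p')\cdot\xi}\,\psi(p,\xi)\,\zeta_0(p')u(p')\,dp'd\xi ,$$
and write $\Psi=\Op(\psi)$, $\Psi'=\Op(\psi')$. A family of operators is \emph{residual} if its kernels are supported in $\supp\zeta_0\times\supp\zeta_0$ and are $O(\lambda^{-j})$ in $C^j$ for every $j$. We denote by $\cA(\psi)$ the class of families of the form $\Op(\sigma_\lambda)$ plus residual, where the $\sigma_\lambda$ are bounded in $C^\infty$ and supported in $\supp\psi$. A family of functions $m$ on $U$ is \emph{tame} if, for some $C$, we have $|\di^\beta m|\lesssim\lambda^{C+|\beta|/4}$ for every $\beta$.

We use the following standard consequences of the semiclassical calculus with parameter $\lambda^{-1}$; see \cite[Chapter 4]{Z12}.
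\begin{itemize}
\item[(a)] $\cA(\psi)$ is stable under adjoints, products, multiplication on either side by a fixed smooth function, and commutation with a fixed smooth vector field.
\item[(b)] If $A\in\cA(\psi)$, $\psi\prec\psi'$ and $m$ is tame, then $A-A\Psi'$ and $mA-\Psi'^*mA\Psi'$ are residual.
\item[(c)] The kernel of $A\in\cA(\psi)$ is $O\big(\lambda^3(1+\lambda|p-p'|)^{-j}\big)$ for every $j$.
\end{itemize}

A \emph{weight} is a positive function $\mu(p,\lambda)$ such that $\lambda^{-C}\lesssim\mu\lesssim\lambda^C$ for some $C$, and $|\nabla\log\mu|\lesssim\lambda^{1-\eta}$. By Lemma~\ref{l1}, products of powers of $\lambda,\rho,W$ are weights.

\begin{Lem}\label{l2}
Let $A\in\cA(\psi)$, let $\mu,\mu_1$ be weights, and let $|\nabla f|\lesssim\lambda^{1-\eta}\mu_1$. Then, for $v\in L^2(U)$,
$$\no{\mu Av}\lesssim\no{\mu v},\qquad\no{\mu[f,A]v}\lesssim\lambda^{-\eta}\no{\mu\mu_1v}.$$
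\end{Lem}

\begin{proof}
The ratio $\mu(p)/\mu(p')$ is bounded if $\lambda|p-p'|\leq\lambda^\eta$, and is $O(\lambda^{2C})$ in any case. It is therefore $O\big((1+\lambda|p-p'|)^{2C/\eta}\big)$. Applying this to $\mu_1$ on the segment from $p'$ to $p$, we get
$$|f(p)-f(p')|\lesssim\lambda^{-\eta}\mu_1(p')(1+\lambda|p-p'|)^{C'}.$$
Both inequalities now follow from (c) and Schur's test.
\end{proof}

The last lemma solves $\bar L\omega=1$ approximately, with $\omega$ small, on the set where $a$ is small.

\begin{Lem}\label{l3}
For every $\epsilon>0$ there are $\delta>0$ and, for large $\lambda$, functions $\omega=\omega_\lambda\in C^\infty(U)$ such that
\begin{equation}\label{omega}
|\di^\beta\omega|\lesssim\lambda^{-\delta+\epsilon|\beta|}\ \text{ for every }\beta,\qquad|1-\bar L\omega|\lesssim\lambda^\epsilon a+\lambda^{-M}.
\end{equation}
\end{Lem}

\begin{proof}
By the choice of $U$, there are real functions $h_0=a$ and $h_j=X_{i_j}h_{j-1}$, $1\le j\le M$, with $|h_M|\gtrsim1$. Since $h_{j-1}$ is real, $|\bar Lh_{j-1}|\geq|h_j|$. Put $d_j=\lambda^{-\epsilon3^{-j}}$, so that $d_{j-1}=d_j^3$, and fix an integer $K$ with $d_M^K\leq\lambda^{-M}$.

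By descending induction we construct $e_M=1,e_{M-1},\dots,e_0$ and $\omega_M,\dots,\omega_1$ such that
\begin{gather}
\supp e_j\subset\{|h_j|\geq d_j\},\qquad|\di^\beta e_j|\lesssim d_j^{-|\beta|},\label{ej}\\
\bar L\omega_j=e_j-e_{j-1}+O(d_j^K),\qquad|\di^\beta\omega_j|\lesssim d_j^{2-3|\beta|}.\label{oj}
\end{gather}
For large $\lambda$, \eqref{ej} holds for $j=M$. Given $e_j$ with $j\ge1$, write $h=h_{j-1}$ and $d=d_j$. On $\supp e_j$ we have $|\bar Lh|\geq d$. Hence
$$f_0=\frac{e_j}{\bar Lh},\qquad f_{n+1}=-\frac{\bar Lf_n}{\bar Lh}$$
define smooth functions supported in $\supp e_j$, with $|\di^\beta f_n|\lesssim d^{-1-2n-|\beta|}$. The function $S=\sum_{n=0}^K\frac{h^{n+1}}{(n+1)!}f_n$ satisfies
$$\bar LS=e_j+\frac{h^{K+1}}{(K+1)!}\bar Lf_K,\qquad S\,\bar Lh=he_j-\sum_{n=1}^K\frac{h^{n+1}}{(n+1)!}\bar Lf_{n-1}.$$
On the set $|h|\leq2d^3$ we have $|\di^\beta h|\lesssim d^{3-3|\beta|}$, and therefore
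$$|\bar LS-e_j|\lesssim d^{K+1},\qquad|\di^\beta S|\lesssim d^{2-3|\beta|},\qquad|\di^\beta(S\,\bar Lh)|\lesssim d^{3-3|\beta|}.$$
Take $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$\omega_j=\theta(h/d^3)S,\qquad e_{j-1}=\big(1-\theta(h/d^3)\big)e_j-d^{-3}\theta'(h/d^3)\,S\,\bar Lh .$$
The preceding bounds give \eqref{oj}, and \eqref{ej} for $j-1$.

Finally let $\omega=\sum_j\omega_j$. The first half of \eqref{omega} holds with $\delta=2\epsilon3^{-M}$. Also $1-\bar L\omega=e_0+O(\lambda^{-M})$, where $e_0$ is bounded and supported in $\{a\geq\lambda^{-\epsilon}\}$. This gives the second half.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s4}

\noindent{\it Conventions.} We fix a large $N$, take $u\in H^{-N}(\R^3)$, and put
$$\nu=\lambda^{-N}\no u_{-N}.$$
Constants may depend on $N$ and on the cut-offs, but not on $u$. Every $\Psi u$ belongs to $C_c^\infty(U)$, so no regularization will be needed. We take $\lambda$ large, since for bounded $\lambda$ the two propositions below are trivial.

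A residual operator applied to a derivative of $u$ gives a term which is $O(\nu)$, even after multiplication by any power of $\lambda$. Thus (b) and Lemma~\ref{l2} imply the following. Let $A\in\cA(\psi)$ and $\psi\prec\psi'$, let $\mu_1,\mu_2$ be weights, and let $u_1,u_2$ be any of $u,Lu,\bar Lu,Pu$. Then
\begin{align}
\no{\mu_1Au_1}&\lesssim\no{\mu_1\Psi'u_1}+\nu,\label{lin}\\
|(u_1,mAu_2)|&\lesssim\big(\no{\mu_1\Psi'u_1}+\nu\big)\big(\no{\mu_2\Psi'u_2}+\nu\big)\label{bil}
\end{align}
for every tame $m$ with $|m|\lesssim\mu_1\mu_2$. We call $\psi$ \emph{one-sided} if it is supported in $\{\xi_t>0\}$ or in $\{\xi_t<0\}$.

\begin{Pro}\label{p1}
Let $\psi$ be one-sided and $v=\Psi u$. Then
$$\no{wv}+\no{WLv}\lesssim\no{W\bar Lv}+\no{a^{\frac12}Lv}+\nu .$$
\end{Pro}

\begin{proof}
Set
$$E=\no{wv}+\no{WLv}+\no{W\bar Lv}+\nu,\qquad G=\no{W\bar Lv}+\no{a^{\frac12}Lv}+\nu,$$
and $F=G+\lambda^{-\eta}E$. Since $a\leq W^2$, we have $F\lesssim E$, $\no{WX_jv}\lesssim E$ and $\no{a^{1/2}X_jv}\lesssim G$. It is enough to prove $E\lesssim F$, because $\lambda^{-\eta}E$ can then be absorbed.

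Let $S$ and $S'$ be operators $\Op(\cdot)$ whose symbols equal $|\xi_t|^{1/2}$ and $|\xi_t|^{-1/2}$, respectively, near $\supp\psi$. With $\pm$ the sign of $\xi_t$ on $\supp\psi$,
\begin{equation}\label{root}
\di_t\Psi\mp i\lambda S^*S\Psi\quad\text{and}\quad\Psi-S'S\Psi\quad\text{are residual.}
\end{equation}
In particular $\no{w\di_tv}\lesssim\lambda E$. We have $[L,\bar L]\equiv2ic\,\di_t$ modulo $X_1,X_2$. So, for real $\phi$, integration by parts gives
\begin{equation}\label{ibp}
\Big|\int\phi\big(|Lv|^2-|\bar Lv|^2\big)-2i(\phi c\,\di_tv,v)\Big|\lesssim\int\big(|\phi|+|X\phi|\big)|Xv||v|,
\end{equation}
where $X=(X_1,X_2)$. We use this twice.

First take $\phi=W^2$. Then $|\phi c|\leq\lambda^{-1}w^2$ and $|\phi|+|X\phi|\lesssim Ww$. Hence $\no{WLv}^2\lesssim G^2+E\no{wv}$, and so
\begin{equation}\label{E}
E\lesssim G+\no{wv}.
\end{equation}

Next take $\phi=W^2\alpha^2\gamma$. Then $|\phi|\leq a$, and $|\phi|+|X\phi|\lesssim a/\rho\leq a^{1/2}w$ by Lemma~\ref{l1}. Moreover $\lambda\phi c=h^2$ with $h=\alpha\gamma w$. Thus \eqref{ibp} and \eqref{root} yield
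$$|(h^2S^*Sv,v)|\lesssim GE.$$
By \eqref{grad}, $|h|\le w$ and $|\nabla h|\lesssim\lambda^{1-\eta}w$. Lemma~\ref{l2} therefore gives
\begin{align*}
\no{hSv}^2&=(h^2S^*Sv,v)-([h^2,S^*]Sv,v)\lesssim GE+\lambda^{-\eta}E^2,\\
\no{hv}&\lesssim\no{S'hSv}+\no{[h,S']Sv}+\nu\lesssim\no{hSv}+F .
\end{align*}
Consequently
\begin{equation}\label{seed}
\no{\alpha\gamma wv}\lesssim F^{\frac12}E^{\frac12}.
\end{equation}

Let $\cI$ be the set of those $f\in\cB$ for which, for some $\vartheta\in(0,1]$,
$$\no{fwv}\lesssim F^\vartheta E^{1-\vartheta}\qquad\text{uniformly in $u$ and $\lambda$.}$$
Since $F\lesssim E$ and the elements of $\cB$ are bounded, $\cI$ is an ideal. If $f^2\in\cI$ then $f\in\cI$, because $\no{fwv}^2\leq\no{f^2wv}E$. If $f\in\cI$ then $D_jf\in\cI$, because integration by parts and Lemma~\ref{l1} give
\begin{align*}
\no{(D_jf)wv}^2&=\int(X_jf)\,\rho\,(D_jf)\,w^2|v|^2\\
&\lesssim\int|f|\big(w^2|v|^2+wW|X_jv||v|\big)\lesssim\no{fwv}E .
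\end{align*}
It follows that $f_1f_2\in\cI$ implies $f_1D_jf_2\in\cI$, by the identity, familiar from differential algebra,
$$(f_1D_jf_2)^2=(f_1D_jf_2)\,D_j(f_1f_2)-f_1f_2\,(D_jf_1)(D_jf_2).$$

By \eqref{seed}, $\alpha\gamma\in\cI$. Using \eqref{der} and induction, we get $\alpha_I\gamma_J\in\cI$ for all words $I,J$. Multiplying the two identities \eqref{one}, we conclude that $1\in\cI$. Now \eqref{E} gives $E\lesssim G+F^\vartheta E^{1-\vartheta}$, and so $E\lesssim F$.
\end{proof}

\begin{Pro}\label{p2}
Let $\psi\prec\psi'$ be one-sided. Then
\begin{equation}\label{main}
\no{w\Psi u}+\no{W\Psi Lu}+\no{\Psi\bar Lu}\lesssim\no{w^{-1}\Psi'Pu}+\nu .
\end{equation}
\end{Pro}

\begin{proof}
Let $\cE$ be the left side of \eqref{main} plus $\nu$, let $\cE'$ be the same quantity for $\psi'$, and let $\cF'$ be the right side of \eqref{main}. By \eqref{lin}, $\cE\lesssim\cE'$. We first prove that, for some $\delta>0$ independent of the cut-offs and of $N$,
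\begin{equation}\label{step}
\cE\lesssim\cF'+\lambda^{-\frac\delta2}\cE'.
\end{equation}

Put $\epsilon=\frac1{2r}\leq\frac14$, so that $W\lesssim\lambda^{-2\epsilon}w$. By (a) and \eqref{lin}, $\no{W[X_j,\Psi]u}\lesssim\lambda^{-2\epsilon}\cE'$. Proposition~\ref{p1} thus gives
\begin{equation}\label{energy}
\cE\lesssim\no{\Psi\bar Lu}+\no{a^{\frac12}\Psi Lu}+\lambda^{-2\epsilon}\cE'+\nu .
\end{equation}

Take $\omega$ and $\delta$ from Lemma~\ref{l3}, decreasing $\delta$ so that $\delta\leq\min(\epsilon,\eta)$. Fix an integer $K$ with $K\delta\geq M$, and define
$$B_0=\Psi^*\Psi,\quad B_{n+1}=[\bar L,B_n],\quad m_n=\frac{(-\omega)^n}{n!},\quad B=\sum_{n=0}^Km_nB_n .$$
Each $B_n$ belongs to $\cA(\psi)$. For a weight $\mu$, let $\mathcal O(\mu)$ stand for a finite sum of operators $mA$ with $A\in\cA(\psi)$, $m$ tame and $|m|\lesssim\mu$. By \eqref{omega},
\begin{equation}\label{B1}
B-B_0=\mathcal O(\lambda^{-\delta}),\qquad a[L,B]=\mathcal O(\lambda^\epsilon W^2)=\mathcal O(\lambda^{-\epsilon}Ww).
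\end{equation}
Since $\bar Lm_{n+1}=-(\bar L\omega)m_n$, the commutator with $\bar L$ telescopes:
\begin{equation}\label{B2}
\begin{split}
[\bar L,B]&=(1-\bar L\omega)\sum_{n=0}^{K-1}m_nB_{n+1}+m_KB_{K+1}\\
&=\mathcal O(\lambda^\epsilon W)=\mathcal O(\lambda^{-\epsilon}w).
\end{split}
\end{equation}
Here we used \eqref{omega}, $|m_K|\lesssim\lambda^{-M}$, and $a+\lambda^{-M}\lesssim W$.

We test $Pu$ against $Bu\in C_c^\infty(U)$. By \eqref{B1}, \eqref{B2} and \eqref{bil},
\begin{align*}
(Pu,Bu)&=(\bar Lu,B\bar Lu)+(Lu,aBLu)+(\bar Lu,[\bar L,B]u)+(Lu,a[L,B]u)\\
&=\no{\Psi\bar Lu}^2+(\Psi aLu,\Psi Lu)+O(\lambda^{-\delta}\cE'^2).
\end{align*}
The operator $[\Psi,a]$ belongs to $\cA(\psi)$, so it equals $[\Psi,a]\Psi'$ up to a residual term. By \eqref{grad} and Lemma~\ref{l2}, $\no{W^{-1}[\Psi,a]Lu}\lesssim\lambda^{-\eta}\cE'$. Hence
$$(\Psi aLu,\Psi Lu)=\no{a^{\frac12}\Psi Lu}^2+O(\lambda^{-\eta}\cE'^2).$$
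On the other hand, \eqref{lin} and \eqref{bil} give
$$|(Pu,Bu)|\leq|(\Psi Pu,\Psi u)|+|(Pu,(B-B_0)u)|\lesssim\cF'\cE+\lambda^{-\delta}\cF'\cE'.$$
Inserting the last three displays in \eqref{energy}, we obtain
$$\cE^2\lesssim\cF'\cE+\lambda^{-\delta}\cF'\cE'+\lambda^{-\delta}\cE'^2,$$
which proves \eqref{step}.

Now apply \eqref{step} along a chain $\psi=\psi_0\prec\psi_1\prec\dots\prec\psi_J=\psi'$. By \eqref{lin}, all the terms which contain $Pu$ are $O(\cF')$. Thus $\cE\lesssim\cF'+\lambda^{-J\delta/2}\cE'$. Since $\cE'\lesssim\lambda^{N+1}\no u_{-N}$, the last term is $O(\nu)$ once $J\delta\geq4N+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}\,(i)]
By \eqref{size}, $\lambda^{-M/4}\lesssim w\lesssim\lambda^{1/2}$. So an admissible $l$ exists, and any such $l$ is at least $-\frac12$. We may assume that $w\gtrsim\lambda^{-l}$ in $U$.

Let $\zeta\prec\zeta_1\prec\zeta'$ be in $C_c^\infty(U_0)$, and suppose that the right side of \eqref{loss}, with $d=2l$, is finite. We may increase $N$. We may also replace $u$ by $\zeta'u$, which changes neither $\zeta u$ nor $\zeta_1Pu$.

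Let $\varphi(\xi)$ be a Littlewood--Paley function, supported in an annulus. The principal symbol of $P$ is $(1+a)\big(\langle\xi,X_1\rangle^2+\langle\xi,X_2\rangle^2\big)$, which is positive for $\xi_t=0$, $\xi\ne0$. Hence there are symbols $\psi^+,\psi^-,\psi^0$ whose sum is $1$ near $\supp\zeta\times\supp\varphi$, such that $\psi^\pm$ are one-sided and $P$ is elliptic on $\supp\psi^0$. We choose them, and a slightly larger symbol $\psi'$ for each of them, with support away from $\xi=0$ and over the interior of $\{\zeta_1=1\}$. For each of the three,
$$\no{\Psi u}\lesssim\lambda^{2l}\no{\Psi'\zeta_1Pu}+\lambda^{|l|}\nu .$$
For $\psi^\pm$ this follows from Proposition~\ref{p2}. For $\psi^0$ it follows from the elliptic estimate, which has $\lambda^{-2}$ in place of $\lambda^{2l}$. Furthermore,
$$\no{\varphi(D/\lambda)\zeta u}\lesssim\no{\Psi^+u}+\no{\Psi^-u}+\no{\Psi^0u}+\nu .$$
We square, multiply by $\lambda^{2s}$, and sum over $\lambda=2^j$. Since $\psi'$ vanishes near $\xi=0$, we have $\sum_\lambda\lambda^{2\sigma}\no{\Psi'f}^2\lesssim\no f_\sigma^2$ for every $\sigma$. For $N>|s|+|l|$ this yields $\no{\zeta u}_s\lesssim\no{\zeta_1Pu}_{s+2l}+\no u_{-N}$, and \eqref{loss} follows.
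\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}\,(ii)]
We may assume $V\subset U$. By the closed graph theorem,
\begin{equation}\label{cg}
\no v_s\lesssim\no{Pv}_{s+2l}+\no v_{s-1}
\end{equation}
for smooth $v$ supported in any fixed compact subset of $V$. Suppose that the conclusion fails. Then there are $\epsilon>0$, points $p_n$ in a compact subset of $V$, and $\lambda_n\to\infty$ such that $w_n\leq\lambda_n^{-l-\epsilon}$. Here $\rho_n,W_n,w_n$ denote the values at $(p_n,\lambda_n)$. All bounds below are uniform for large $n$.

\smallskip\noindent{\it Rescaling.} The charts
$$y'\mapsto\exp(y_1'X_1)\exp(y_2'X_2)\exp(y_3'\di_t)\,p_n$$
are defined on a fixed cube and are bounded in $C^\infty$, together with their inverses. In them $X_1=\di_{y_1'}$ everywhere, $X_2=\di_{y_2'}$ on $\{y_1'=0\}$, and $\di_t=\di_{y_3'}$ at $0$. Put $y'=(\rho_ny_1,\rho_ny_2,\lambda_n^{-1}y_3)$ and $Y_j=\rho_nX_j$.

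By Lemma~\ref{l1}, $|X_j\rho|+\rho|X_j\log W|\lesssim1$. Together with \eqref{grad}, this shows that $\rho(\cdot,\lambda_n)\sim\rho_n$ and $W(\cdot,\lambda_n)\sim W_n$ for $y$ in a fixed small cube $Q$ centered at $0$. So
$$c_n=\lambda_n\rho_n^2c,\qquad a_n=W_n^{-2}a$$
are bounded on $Q$. Their $y$-derivatives of order $j$ are $O(\lambda_n\rho_n^{2+j})$ and $O(W_n^{-2}\rho_n^j)$, respectively, and hence are bounded for $j\geq\max(r,M)$. By interpolation, $c_n$ and $a_n$ are bounded in $C^\infty(Q)$.

Write $[X_1,X_2]=c\di_t+e_1X_1+e_2X_2$. The function $\beta_n=Y_2y_3$ vanishes for $y_1=0$ and solves
$$\di_{y_1}\beta_n=c_n\,\di_ty_3'+\rho_ne_2\beta_n.$$
It is therefore bounded in $C^\infty(Q)$ as well. Passing to a subsequence, we have in $C^\infty(Q)$
$$Y_1=\di_{y_1},\qquad Y_2\to\di_{y_2}+\beta_\infty\di_{y_3},\qquad c_n\to c_\infty=\di_{y_1}\beta_\infty .$$
Since $Y^Ic_n(0)=\gamma_I(p_n,\lambda_n)$, \eqref{one} shows that $c_\infty\not\equiv0$. Fix an interior point $y^*$ of $Q$ with $c_\infty(y^*)\neq0$.

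\smallskip\noindent{\it The phase.} Let $\bar Z=Y_1+iY_2$ and $h=y_1-y_1^*$, so that $\bar Zh\to1$. Let $K$ be a large integer, and set
$$f^\sharp=\sum_{j=0}^K\frac{(-h)^j}{j!}\Big(\frac1{\bar Zh}\bar Z\Big)^jf .$$
If $f$ is bounded in $C^\infty(Q)$, then $\bar Zf^\sharp$ is $h^K$ times a function bounded in $C^\infty(Q)$. Let $\xi$ be the real covector with $\xi_3=1$ which annihilates $Y_1,Y_2$ at $y^*$. Put
$$f_1=(y_2-y_2^*)^\sharp,\qquad f_2=\big(\xi\cdot(y-y^*)\big)^\sharp,\qquad\tau=\Re f_2 .$$
At $y^*$ we have $df_2=\xi$ and $df_1\to dy_2-i\,dy_1$. Thus $(f_1,\tau)$ are coordinates in a fixed neighborhood of $y^*$, and
$$\Im f_2=A|f_1|^2+\Re H(f_1,\tau)+O(|y-y^*|^3),$$
with $A$ real and $H$ a complex quadratic form. Applying $Z\bar Z$ at $y^*$, we find
$$2iA|Zf_1|^2=-Z\bar Z\bar f_2=-\langle\xi,[Z,\bar Z]\rangle\to-2ic_\infty(y^*),$$
so $|A|\sim1$. The function
$$\phi=(\sgn A)\big(f_2-iH(f_1,f_2)\big)+if_2^2$$
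therefore satisfies $d\phi(y^*)=\pm\xi$, and $\Im\phi\sim|y-y^*|^2$ near $y^*$. Also, $\bar Z\phi$ is $h^K$ times a function bounded in $C^\infty$.

\smallskip\noindent{\it The test functions.} Put $R=\lambda_n^{\epsilon/(2+2|l|)}$ and $v=\theta e^{iR\phi}$, where $\theta(y)$ is a fixed cut-off with small support, equal to $1$ near $y^*$. The $y$-derivatives of $\bar Zv$ of order $j\le K$ are $O(R^{1+j-K/2})$. By the choice of $K$, we can thus make $\no{\bar L^*\bar Lv}_{s+2l}$ smaller than any prescribed power of $\lambda_n^{-1}$. Next,
$$L^*aLv=w_n^2R^2\,\theta_ne^{iR\phi},$$
with $\theta_n$ bounded in $C^\infty(Q)$ and supported in $\supp\theta$. The $L^2$ norms in the original variables satisfy
$$\no{\theta_ne^{iR\phi}}\lesssim\no v\sim\rho_n\lambda_n^{-1/2}R^{-3/4}.$$

By non-stationary phase, the Fourier transforms in $y$ of $v$ and $\theta_ne^{iR\phi}$ decay rapidly in $R+|\xi'|$ outside the ball $|\xi'\mp R\xi|\leq R/2$. In the variables dual to $y'$, this ball consists of frequencies of size comparable to $R\lambda_n$. Hence, for each $\sigma$, the $H^\sigma$ norm of either function is comparable to $(R\lambda_n)^\sigma$ times its $L^2$ norm, up to an error which is $O(\lambda_n^{-j})$ for all $j$.

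Dividing \eqref{cg} by $(R\lambda_n)^s\no v$, we obtain
$$1\lesssim w_n^2R^2(R\lambda_n)^{2l}+o(1)\leq\lambda_n^{-\epsilon}+o(1).$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $X_1=\frac12\di_x+(\Re b)\di_t$ and $X_2=\frac12\di_y+(\Im b)\di_t$. So $X^Ia$ is a constant multiple of an ordinary derivative of $a(z)$, and \eqref{slow} holds. If $a$ is not flat at $0$, we apply Theorem~\ref{t2}.

If $a$ is flat at $0$, let $l$ be arbitrary. We repeat the preceding proof with $p_n=0$, $\lambda_n=n$, $w_n=\lambda_n^{-l-1}$ and $W_n=\rho_nw_n$. The properties of $\rho$ do not involve $a$, and $W_n^{-2}a$ is bounded in $C^\infty(Q)$ by flatness. Hence \eqref{cg} fails in every neighborhood of $0$, and so does \eqref{loss} with $d=2l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
As above, \eqref{slow} holds. For $a=|z|^{2k}$ we have $W\sim(|z|+\rho)^k$, and so
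$$w\gtrsim(|z|+\rho)^{k-1},\qquad\text{with $w\sim\rho^{k-1}$ for $z=0$.}$$
Near $0$, all points of the axis $\{z=0\}$ have type at least $q$. Thus $X^Ic$ vanishes on the axis for $|I|<q-2$. A point $(x_0+iy_0,t_0)$ is reached from the axis in time $1$ along an integral curve of $2x_0X_1+2y_0X_2$. Taylor's formula along this curve gives
$$|X^Ic|\lesssim|z|^{q-2-|I|},\qquad|I|\leq q-2 .$$
If $|z|\leq\lambda^{-1/q}$, it follows that $\lambda|X^Ic|\lesssim\lambda^{(|I|+2)/q}$; for $|I|>q-2$ this bound is trivial. By \eqref{weights}, $\rho\gtrsim\lambda^{-1/q}$ at such points. Therefore $|z|+\rho\gtrsim\lambda^{-1/q}$ everywhere near $0$, and $w\gtrsim\lambda^{-(k-1)/q}$. By Theorem~\ref{t2}\,(i), the loss is at most $\frac{2(k-1)}q$.

Every neighborhood of $0$ contains a point of the axis of type $q$. At such a point $\rho\sim\lambda^{-1/q}$, and hence $w\sim\lambda^{-(k-1)/q}$. By Theorem~\ref{t2}\,(ii), the loss is exact.
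\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\rho_j,W_j,w_j$ be the weights attached to $\bar L_j$ and $a_j=|z_j|^{2k_j}$. Let $r$ be the largest of the types at $0$, and put $\eta=\frac1r$, $\epsilon=\frac1{2r}$. The functions $X^Ia_j$ formed with $\Re\bar L_j$ and $\Im\bar L_j$ depend only on $z_j$. So Lemma~\ref{l1} holds for each $j$, with the gradient taken in all variables. The proofs of Lemma~\ref{l2} and Proposition~\ref{p1} do not depend on the dimension. Hence \eqref{energy} holds for each $j$.

With $\theta$ as in Lemma~\ref{l3}, put $\omega_j=\bar z_j\,\theta(\lambda^\epsilon a_j)$. Then $\omega_j$ satisfies the first half of \eqref{omega} for some $\delta>0$, and
$$|1-\bar L_j\omega_j|\lesssim\lambda^\epsilon a_j,\qquad \bar L_i\omega_j=0\quad\text{for }i\neq j.$$
For large $K$ set
$$B=\sum_{\beta\in\{0,\dots,K\}^n}\frac{(-\omega)^\beta}{\beta!}\,(\ad\bar L_1)^{\beta_1}\cdots(\ad\bar L_n)^{\beta_n}(\Psi^*\Psi).$$
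The $\bar L_j$ commute with each other. So $[\bar L_j,B]$ telescopes in the index $\beta_j$, and \eqref{B1}, \eqref{B2} hold for each $j$.

The rest of the proof of Proposition~\ref{p2} now applies to $P=-\Box^\kappa$, with $\cE$ summed over $j$ and $w=\sum_jw_j$. It yields
$$\no{w\Psi u}\lesssim\no{w^{-1}\Psi'\Box^\kappa u}+\nu$$
for one-sided $\psi\prec\psi'$. As in the proof of Theorem~\ref{t1}, $w\geq w_j\gtrsim\lambda^{-(k_j-1)/q_j}$ for every $j$. Since $\Box^\kappa$ is elliptic for $\xi_t=0$, $\xi\neq0$, we conclude by the summation used for Theorem~\ref{t2}\,(i).
\end{proof}

\end{document}
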